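\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{discussion}[thm]{Discussion}

\newcommand{\Fu}{\mathfrak F}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\qquad{\bf QED}\bigskip}

\begin{document}

\title{Formalizing first-order logic with equality in a finitely
axiomatized algebra of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
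We construct finitely many permutation invariant operations on relations
of rank $\omega$ such that all cylindrifications and diagonal elements are
term definable from them, and the corresponding representable algebras form
a finitely based variety. This solves the finitization problem of Henkin
and Monk for first-order logic with equality. The case without equality was
solved by Sain. In logical terms, first-order logic with equality, with its
usual semantics, is a fragment of a propositional logic that has finitely
many logical connectives and a finite, strongly complete Hilbert system.
\end{abstract}

\section{Introduction}

Tarski and Givant \cite{TG} developed set theory in the calculus of binary
relations. Andr\'eka and N\'emeti \cite{AN} showed that a far weaker system
suffices, namely propositional logic with three commuting S5 modalities.
Each of these logics has finitely many connectives, finitely many axiom
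schemes, and a semantics in which formulas denote relations. Neither is
complete for its semantics, and finitely many further axioms do not make it
complete. This is why the completeness theorem stated in
\cite[Thm.2.2]{AN} is partial: it covers a recursive set of formulas into
which first-order logic (FOL) is translated. Is there a logic of this kind
that contains FOL with its usual meaning and is complete outright?

This is the \emph{finitization problem} of algebraic logic. The algebraic
counterpart of FOL is the class $\RCA_\omega$ of representable cylindric
algebras, which has no axiomatization by finitely many schemes, by Monk
\cite{M69}. Henkin and Monk \cite[Problem 1]{HM} asked for an algebraic
version of predicate logic whose representable algebras form a finitely
based variety; see also \cite{M70}. There are solutions whose operations
use additional structure on the base set \cite{Mad,Sim}. The problem is
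therefore understood to require \emph{logical} operations, that is, ones
invariant under all permutations of the base. Bir\'o \cite{Biro} showed that
first-order definable operations do not help. For surveys see
\cite{Nem,SA13}.

Sain \cite{Sain} solved the problem for logic without equality. Her
operations are a quantifier and the substitutions coming from a finitely
presented semigroup of transformations of $\omega$. With equality, this
method axiomatizes the equations of the representable algebras, but not the
class itself \cite{Sain,SG}. Sayed Ahmed \cite{SA15} treats equality in a
relativized semantics, where quantifiers need not commute. To our knowledge
the problem for logic with equality and ordinary Cartesian spaces has
remained open. We solve it positively.

Why does equality cause trouble? Let $\mathsf s$ be the substitution that
shifts all variables by one. The formulas
\[ p,\quad \lnot\mathsf sp,\quad v_0=v_1,\quad v_1=v_2,\quad\dots \]
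are finitely satisfiable but not satisfiable, since a constant sequence
equals its shift. So compactness fails. We need transformations of
sequences that together reach every coordinate, but whose composites have
no such accidental fixed points. We also need finitely many axioms that say
exactly what these transformations do.

Our transformations are the moves of a machine whose states are themselves
coded as sequences. From any sequence the machine can walk out along a line
on which the equality pattern of that sequence is written. The lines
belonging to a sequence and to its image under a move bound a quadrant, on
which a computation checks the move. The checks cover the moves inside the
quadrants as well; this use of the recursion theorem is akin to the
fixed-point tile sets of \cite{DRS}. Accidental fixed points are excluded
by making the coding leave a trace, a letter of a free group, in infinitely
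many blocks of coordinates. Finally, the moves have parameters from the
base set, and we get rid of these by keeping them on stacks. The stacks
supply spare variables, as the semigroups do in \cite{Sain}.

Section~\ref{main-sec} states the theorems. Section~\ref{room-sec} contains
three coding lemmas. In sections \ref{mach-sec} and \ref{ax-sec} we build
the machine and axiomatize it. Section~\ref{alg-sec} turns it into an
algebra, and section~\ref{fol-sec} draws the consequences for logic.

\section{A complete propositional logic of relations}\label{main-sec}

For a nonempty set $U$, let ${}^\omega U$ be the set of sequences
$x=(x_0,x_1,\dots)$ over $U$. As in \cite{HMT}, for
$Y\subseteq{}^\omega U$ we put
\[ \mathsf C_iY=\{x:(\exists y\in Y)(\forall j\ne i)\ x_j=y_j\},\qquad
   \mathsf D_{ij}=\{x:x_i=x_j\}. \]
A permutation of $U$ acts on ${}^\omega U$ coordinatewise, and hence on its
subsets. An operation on subsets is \emph{permutation invariant} if it
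commutes with all these actions.

\begin{thm}\label{main-t}{\sf (Finitization with equality)}
There are algebras
\[ \Fu(U)=\langle\mathcal P({}^\omega U),\cup,-,f_1^U,\dots,f_n^U\rangle
   \qquad(U\ne\emptyset) \]
of one finite similarity type, where each $f_i^U$ is a permutation
invariant constant or completely additive unary operation, such that the
following hold.
\begin{itemize}
\item[(i)] There are recursive families of terms $\mathsf c_i(p)$ and
$\mathsf d_{ij}$, for $i,j<\omega$, that define $\mathsf C_i$ and
$\mathsf D_{ij}$ in every $\Fu(U)$.
\item[(ii)] There is a finite set $\Eq$ of equations such that an algebra
satisfies $\Eq$ iff it embeds into a product of algebras $\Fu(U)$.
\end{itemize}
\end{thm}

In particular, the subalgebras of the cylindric reducts of models of $\Eq$
are exactly the members of $\RCA_\omega$.

Now read the terms of this type as propositional formulas. A \emph{model}
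is a set $U\ne\emptyset$ with an evaluation of the variables in $\Fu(U)$. A
formula is true in the model if its value is ${}^\omega U$. We write
$\Gamma\models\varphi$ if $\varphi$ is true in every model of $\Gamma$. The
proof system $\vdash$ has the following axiom schemes, where $f$ ranges
over the unary $f_i$:
\begin{itemize}
\item a finite set of schemes for classical propositional logic;
\item $\lnot f\lnot(\varphi\to\psi)\to(f\varphi\to f\psi)$;
\item $\sigma\leftrightarrow\sigma'$, for each equation $\sigma=\sigma'$ in $\Eq$.
\end{itemize}
Its rules are Modus Ponens and the generalization rules
$\varphi\,/\,\lnot f\lnot\varphi$.

\begin{thm}\label{comp-t}{\sf (Strong completeness)}
For every set $\Gamma\cup\{\varphi\}$ of formulas,
$\Gamma\models\varphi$ iff $\Gamma\vdash\varphi$.
\end{thm}

Consider a relational first-order language. Using equality, we may write
its formulas so that each relation symbol $R$ of rank $r$ occurs only as
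$R(v_0,\dots,v_{r-1})$. Let $\Tr$ replace this atomic formula by a variable
$p_R$, replace $v_i=v_j$ by $\mathsf d_{ij}$, and replace $\exists v_i$ by
$\mathsf c_i$. Let $\Delta$ consist of the formulas
$\mathsf c_ip_R\leftrightarrow p_R$ with $i\ge r$; they declare the ranks
of the symbols.

\begin{thm}\label{fol-t}{\sf (Formalizability of FOL and of set theory)}
\begin{itemize}
\item[(i)] In every first-order structure, $\varphi$ and $\Tr(\varphi)$ are
satisfied by the same sequences.
\item[(ii)] A sentence $\varphi$ follows from a first-order theory $T$ iff
$\Tr(T)\cup\Delta\vdash\Tr(\varphi)$. This applies in particular to
$T=ZF$.
\end{itemize}
\end{thm}

\begin{discussion}
The translation $\Tr$ commutes with the connectives and needs no pairing
axioms. Finite bases are included, and all coordinates of ${}^\omega U$ are
ordinary variables. The operations $f_i$ meet the formal requirements of
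the problem, but they are artificial, and we make no attempt to keep $\Eq$
small. We do not know whether operations as simple as those of \cite{Sain}
can do the same job. Our proof uses the infinite rank of the relations
essentially.
\end{discussion}

\section{Finding room in ${}^\omega U$}\label{room-sec}

Until section~\ref{alg-sec} we assume $|U|\ge2$. We write $X={}^\omega U$.
The elements of $M=\{(a,b)\in U^2:a\ne b\}$ are called \emph{markers}. In
this section $d$ is a finite tuple over $U$ with $d_0\ne d_1$, and
$a=d_0$, $b=d_1$.

\begin{defn}(definable sets, effective maps)
A subset of $X$ is \emph{definable} over $d$ if it is given by a Boolean
combination of equations between entries of $d$ and coordinates. It is
\emph{full} if it contains a sequence all of whose values occur in $d$. A
finite disjoint sum of definable sets is full if one summand is.

A map $f$ between such sums is \emph{effective} if an algorithm gives, for
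each $j$, a finite definable partition of the domain with the following
data for each class: the summand containing its image, and an entry of $d$
or a coordinate of $x$ that equals $f(x)_j$ on the class. An
\emph{isomorphism} is an effective bijection with an effective inverse.
\end{defn}

Our formulas and algorithms may depend on the equality pattern of $d$, but
not otherwise on $d$ or on $U$. Thus all constructions commute with
permutations of $U$, applied to the parameters as well.

Fix a recursive partition of $\omega$ into infinite sets
$W,I_2,I_3,\dots$ with $0,\dots,4\in W$ and $\min I_n\ge n$. We call
$x\res I_n$ the $n$-th \emph{block} of $x$. We regard it, and also
$x\res W$, as a member of $X$. We write $x\approx y$ if all but finitely
many blocks of $x$ and $y$ agree.

\begin{lemma}\label{iso-l}
For every full finite sum of definable sets one can compute an isomorphism
$f$ onto $X$ such that $f(x)\approx x$ for all $x$.
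\end{lemma}

\Pf We may ignore the condition $f(x)\approx x$. Indeed, to get it we apply
the result to the coordinates in $W$ and in the finitely many blocks
mentioned in the formulas, and leave the other blocks alone.

Let $Y=2^\omega\times X$, where formulas may also test bits. Write $+$ for
disjoint sum. Tagging the summands with words in $a,b$, we can write the
given sum as $E\times X$, where $E\subseteq U^k$ is definable and full. Put
$A=E\times Y$. Since $U^k\times Y\cong Y$, we have $Y\cong A+B$ for some
$B$. Since $E$ has a point named by $d$, we have $A\cong Y+B'$ for some
$B'$. Splitting off a bit gives $A\cong A+A$ and $Y\cong Y+Y$. Hence
\[ Y\cong A+A+B\cong A+Y\cong Y+Y+B'\cong A. \]
So it remains to show $Y\cong X$.

By the above, $(U\setminus\{a\})\times Y\cong Y$. This gives an isomorphism
$2\times Y\cong U\times Y$ under which the bit is determined by the element
of $U$. Suppose we have an isomorphism $Y\cong U^r\times Y$, and $n$ is
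given. The first $n$ bits and coordinates on the left are determined by the
factor $U^r$ and the first $l$ bits and coordinates on the right, for some
$l>0$. Rewrite the right side as
\[ U^r\times U^l\times2^l\times Y\ \cong\ U^{r+2l}\times Y. \]
Now they are determined by the factor $U^{r+2l}$ alone. Doing this for
$n=1,2,\dots$ gives effective maps $f:Y\to X$ and $f':X\to Y$ with $f'f$
the identity. The range of $f$ meets every cylinder, and both maps are
continuous, so $ff'$ is the identity too.\QED

The next lemma is a ping-pong argument combined with a counter.

\begin{lemma}\label{stamp-l}
Let $n\ge2$. There are automorphisms $\sigma_d$ of $X$, for $d\in U^n$ with
$d_0\ne d_1$, effective over $d$ uniformly in $n$, such that no nonempty
reduced word of length at most $n$ in the letters $\sigma_d^{\pm1}$ has a
fixed point.
\end{lemma}

\Pf Let $A_d^{+}$ and $A_d^{-}$ be the sets of sequences beginning with
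$d^\frown d_0$ and $d^\frown d_1$. All these sets are pairwise disjoint.
Let $\theta(x)$ be the number of $i$ with $n<i\le2n$ and $x_i=x_0$, taken
modulo $n+1$. Each level set of $\theta$ meets both $A_d^\pm$ and its
complement in a full set. By Lemma~\ref{iso-l} there are isomorphisms
\[ X\setminus A_d^-\to A_d^+\qquad\text{and}\qquad X\setminus A_d^+\to A_d^- \]
that increase $\theta$ by 1. Let $\sigma_d$ be the union of the first and
the inverse of the second.

Call an application of $\sigma_d^{\pm1}$ \emph{rising} if it lands in
$A_d^\pm$. A rising application adds 1 to $\theta$, and any other subtracts
1. In a reduced word, an application that follows a rising one is rising.
If a word as in the statement has a fixed point, then so does a nonempty
cyclically reduced one of length at most $n$. Along the resulting cycle
either all applications are rising or none is. So $\theta$ changes by plus
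or minus the length of the word, which is not $0$ modulo $n+1$.\QED

\begin{defn}(scaffolds)
A \emph{scaffold} over $d$ consists of the following.
\begin{itemize}
\item A recursive set $P$ of \emph{positions}, with a reflexive and
symmetric neighbour relation whose neighbourhoods are finite and
computable. The pairs $(x,p)\in X\times P$ are the \emph{proper states},
and $x$ is the \emph{parent} of $(x,p)$.
\item A labelling of the proper states with finitely many labels.
\item Finitely many involutions of $X\times P$, written on the right. Each
sends a state to a state at a neighbouring position.
\end{itemize}
On each $X\times\{p\}$ the labelling is to be definable and the involutions
effective, uniformly in $p$.

The \emph{view} of a state $z$ assigns to each word $w$ in the involutions
the label of $zw$. The \emph{$n$-view} is its restriction to words of
length less than $n$. The scaffold is \emph{recurrent} if for each $n$ one
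can compute a finite set $V_n$ of $n$-views and a finite $P_n\subseteq P$
such that
\begin{itemize}
\item[(R1)] each state at a position outside $P_n$ has its $n$-view in $V_n$;
\item[(R2)] each member of $V_n$ is, at infinitely many positions, the
$n$-view of a full set of states.
\end{itemize}
A \emph{limit state} is then a map from words to labels all of whose
$n$-views lie in the sets $V_n$.
\end{defn}

Thus $V_n$ consists of the $n$-views occurring at infinitely many
positions. A limit state has a label, its value at the empty word. The
involutions act on limit states by shifting. Limit states have no parent,
and they do not depend on $U$.

\begin{lemma}\label{pack-l}
Let $Z$ be the set of proper and limit states of a recurrent scaffold, let
$p_0\in P$, and let $Y\subseteq X$ be definable. Let an isomorphism of
$X\times\{p_0\}$ onto a definable subset of $Y$ be given, which preserves
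$\approx$-classes and whose range has a full complement in $Y$. Then one
can compute an extension to a bijection $\psi_0:Z\to Y$ with the following
properties.
\begin{itemize}
\item[(i)] $\psi_0(x,p)\approx x$, and $\psi_0(z)\approx(a,a,\dots)$ for
limit states $z$.
\item[(ii)] On each $X\times\{p\}$, the map $\psi_0$ is an isomorphism onto
a definable set.
\item[(iii)] Transferred to $Y$, the labelling is definable and the
involutions are effective.
\end{itemize}
\end{lemma}

\Pf By Lemma~\ref{iso-l} it suffices to map the states not at $p_0$ onto a
copy of $X$. The sets $V_n$ form a tree whose branches are the limit
states. For its nodes $u$ we define cylinders $Y_u\subseteq X$, starting
with $X$ at the root. If $u\in V_n$, we get the cylinders of the children
of $u$ from $Y_u$ in two steps. First we prescribe distinct words in $a,b$
on finitely many new coordinates in $W$, leaving one such word unused. Then
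we give the coordinate $n$ the value $a$ if it is still free. Let $S_u$ be
$Y_u$ minus the cylinders of the children. It is full. Along a branch the
cylinders shrink to one point, all of whose blocks are $(a,a,\dots)$. We
send the limit state to this point. These points and the sets $S_u$
partition $X$.

For $p\ne p_0$ choose $n(p)$ with $p\notin P_{n(p)}$, so that $n(p)$ tends
to infinity computably. (We may take $P_0=\emptyset$.) Split
$X\times\{p\}$ into \emph{pieces} according to the $n(p)$-view, called the
\emph{address} of the piece. Only finitely many pieces have a given
address. By (R2) we can choose, successively for all nodes $u$, distinct
full pieces $C_u$ whose addresses extend $u$. A piece can be chosen only
for the finitely many nodes below its address, so we can decide whether it
is ever chosen. By Lemma~\ref{iso-l}, map the sum of $C_u$ and the unchosen
pieces with address $u$ onto $S_u$. This gives a bijection with (i) and
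(ii). Note that
\begin{equation}\label{view-e}
\text{if $u\in V_n$ and $\psi_0(z)\in Y_u$, then $u$ is the $n$-view of $z$.}
\end{equation}

The case $n=1$ of \eqref{view-e}, with (ii), shows that the labelling is
definable. Let $g$ be one of the involutions, and let $n$ be given. Let $Q$
be the finite set consisting of $p_0$ and the positions with a piece sent
to some $S_u$ of level less than $n$. Choose $n'>n$ so that no state at a
neighbour of $Q$ is sent into a cylinder of level $n'$. Outside these
cylinders only finitely many positions are involved, so there $g$ is
effective by (ii). If $\psi_0(z)$ lies in such a cylinder $Y_{u'}$, then
$\psi_0(zg)$ lies in a cylinder of level $n$. By \eqref{view-e} that
cylinder is determined by $u'$, and it fixes the first $n$ coordinates. So
$g$ is effective.\QED

\section{Building a machine in ${}^\omega U$}\label{mach-sec}

A \emph{move} $\pi$ assigns to each marker $m$ an involution
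$x\mapsto x\pi(m)$ of $X$. We will define eleven \emph{checked moves}
$g_1,\dots,g_7,H_0,H_1,R,\tau$ and twenty-two \emph{links}
$\ell_0,\dots,\ell_{21}$. The $g_i$ and the links ignore their parameter.

A \emph{register} is a pair $d=(m^0,m^1)$ of markers, read as a 4-tuple. We
keep the notation $m^0=(a,b)$. Number the pairs $(\pi,\iota)$, where $\pi$
is checked and $\iota<2$, by $k<22$. When $d$ is understood, we write
\[ x^k=x\pi(m^\iota). \]
The machine has to check its own moves. So we carry out the construction
for an arbitrary partial recursive function $\phi_e$, and choose the index
$e$ at the end.

\begin{defn}(codes)
The sequence $\code(d,x)\in2^\omega$ lists, in a fixed recursive order, the
truth values of the equations between entries of $d^\frown x$.

Read $\phi_e(j)$ as a tuple $(C_{k,j})_{k<22}$ of Boolean functions, each
depending on finitely many bits of a sequence. Let $T_j$ be the least power
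of 16 exceeding both $T_{j-1}$ and the running time of $\phi_e(j)$, where
$T_{-1}=1$. The $T_j$ may be undefined from some point on, but the relation
$i=T_j$ is decidable. For a sequence $c$ of bits, define
$c^*\in2^\omega$ by
\[ c^*_{T_j}=c_j,\qquad c^*_{4\cdot16^r}=1\ \ (r<\omega),\qquad
   c^*_i=0\ \text{ otherwise.} \]
Put $\alpha(d,x)=\code(d,x)^*$ and
$\beta^k(d,x)=\bigl(C_{k,j}(\code(d,x))\bigr)_j^{\,*}$.

Let $Q_k$ be a Turing machine that starts on the tape
$(\alpha_i,\beta_i)_{i<\omega}$ and halts iff it finds one of two errors:
the bits $c_j=\alpha_{T_j}$ do not describe an equivalence relation, or
$\beta_{T_j}\ne C_{k,j}(c)$ for some $j$.
\end{defn}

Whatever $e$ is, $Q_k$ does not halt on $(\alpha(d,x),\beta^k(d,x))$.

\begin{defn}(pictures)
The \emph{$k$-picture} of $(\alpha,\beta)$ writes the following in each
cell $(i,j)\in\omega\times\omega$:
\begin{itemize}
\item the signs of $i$, $j$, $j-i$ and $j-2i$;
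\item $\alpha_i$ if $j\le i$, and $\beta_j$ if $j\ge i$;
\item if $(i,j)=(r+s,r+2s)$ with $r,s\ge0$, the content of square $r$ at
time $s$ in the computation of $Q_k$ on $(\alpha,\beta)$, including the
state if the head is there.
\end{itemize}
\end{defn}

As usual for tilings with a fixed origin, there is a finite computable list
of \emph{forbidden} square patterns such that the fillings of
$\omega\times\omega$ that have the correct signs of $i,j$ and avoid these
patterns are exactly the $k$-pictures of the pairs on which $Q_k$ does not
halt. Indeed, the other two signs are propagated from the axes along
$(1,1)$ and $(1,2)$, the inputs are copied along columns and rows to the
diagonal, and the transition rule of $Q_k$ is local. The computation stays
in the cone $i\le j\le2i$. So far from the origin, the cells near the
horizontal axis carry only $\alpha$, and those near the vertical axis only
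$\beta$.

Let $t(0)=*$. For $i>0$ let $t(i)$ consist of $i\bmod4$ and the parity of
the exponent of 2 in $i$. We use three properties of this sequence.
\begin{itemize}
\item[(t1)] The windows of a given length that avoid 0 can be listed, and
each recurs periodically.
\item[(t2)] The window of radius $n$ around $4^r$ is the same for all $r$
with $4^r>n$, $r>0$.
\item[(t3)] If $q>0$, then each interval of $4q$ positive integers contains
an $i$ with $t(i)\ne t(i+q)$. (Take $i$ in which 2 has exponent one more
than in $q$.)
\end{itemize}

\begin{defn}\label{scaf-d}(the scaffold of a register $d$)
The positions are:
\begin{itemize}
\item $(k,i,j)$ for $k<22$ and $i,j<\omega$; these form \emph{page} $k$;
\item $(k,i,0)$ for $k=22,23,24$ and $i<\omega$; these form \emph{ray} $k$;
\item the cells $(k,i,j)$ of infinitely many copies of each \emph{box}. A
box consists of a number $k<22$ and a finite rectangle in
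$\omega\times\omega$ avoiding the axes, filled with symbols of $k$-pictures
so that no forbidden pattern occurs.
\end{itemize}
The position $(0,0,0)$ is the \emph{root}. The label of a state consists of
$k,t(i),t(j)$ and the following. On a page it includes the symbol of the
$k$-picture of $(\alpha(d,x),\beta^k(d,x))$, where $x$ is the parent. In a
box it includes the symbol of the box. On ray 22 it includes the truth
value of $x_0=x_1$.

Three kinds of edges keep the parent fixed. \emph{Horizontal} and
\emph{vertical} edges change $i$, respectively $j$, by one within a page,
ray or copy of a box. \emph{Transverse} edges join $(k,i,0)$ to
$(k+1,i,0)$; they exist for all $i$ if $k<21$, and only for $i=0$ if
$k=21,22$. Splitting each kind by the parity of the smaller coordinate
gives six matchings $g_1,\dots,g_6$. The matching $g_7$ consists of two
kinds of \emph{cross edges}.
\begin{itemize}
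\item If $m^0=m^1$, then for $i\ge2$ and $y\in X$ we join
\[ (a^ib\,y,\ (22,i,0))\qquad\text{and}\qquad(a\,b^iy,\ (22,i,0)). \]
\item Let $(i_n,j_n)_{n<\omega}$ enumerate $\omega\times\omega$. Let
$\kappa_n(x)$ arise from $x$ by prefixing the word $x_{i_n}x_{j_n}a^nb$ to
$x\res W$. We join $(x,(23,n,0))$ and $(\kappa_n(x),(24,n,0))$.
\end{itemize}
Each matching is regarded as an involution fixing the unmatched states.
\end{defn}

The two ends of an edge always have different labels. The pages with one
parent form a \emph{book}. As a graph, a book is the product of the
horizontal path $\omega$ and a tree. The cross edges join rays into
\emph{combs}: one ray is the back, and the others are teeth, attached to it
by single edges at distinct heights. In the first kind of comb the back has
a parent beginning with $abb$, and its teeth have parents beginning with
$aa$. In the second kind the back is a ray 23; here we use that the ranges
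of the $\kappa_n$ are disjoint.

\begin{lemma}\label{rec-l}
The scaffold is recurrent, uniformly in $e$.
\end{lemma}

\Pf Fix $n$. We list the $n$-views occurring outside a computable finite
set of positions near the root, and check (R2) for them.

The $n$-view of a cell in a box depends only on a subrectangle of side less
than $2n$, which is itself a box. By (t1) these views can be listed. Each
occurs in infinitely many copies, for all parents. A page state with
$i,j\ge n$ has one of these views.

Consider a page state with $j<n$ and $i$ large. Its $n$-view is determined
by $k$, $j$ and the window of $(t,\alpha)$ around $i$. In this window
either $\alpha$ vanishes, or it has a single 1, at a large power of 4. By
(t1), each window of the first kind occurs infinitely often for all
parents. By (t2), so does each window of the second kind, around the
numbers $4\cdot16^r$. The case where $i<n$ and $j$ is large is the same,
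with $\beta^k$ for $\alpha$.

The $n$-view at a large height on a ray is determined by the label, the
window of $t$, and at most two further numbers truncated to $[-n,n]$: the
relative height at which a tooth is attached, and that of the last tooth of
the comb. These data can be listed. Each occurring combination is realized
by a parent with values in $\{a,b\}$, at every large height with the same
window of $t$.\QED

Let $Z_d$ be the set of proper and limit states for $d$, and let $Z$ be the
disjoint union of the $Z_d$. Apply Lemma~\ref{pack-l} with
$Y=\{y:y\res4=d\}$. For the root state with parent $x$, we prescribe that
$\psi_0$ prefixes $d^\frown c$ to $x\res W$, where $c=b$ if $x_4=a$, and
$c=a$ otherwise. Then define $y=\psi(z)$ by recursion on the blocks:
\begin{equation}\label{stamp-e}
y\res W=\psi_0(z)\res W,\qquad
y\res I_n=\sigma_{y\res n}\bigl(\psi_0(z)\res I_n\bigr).
\end{equation}
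Here $y\res n$ involves only $W$ and earlier blocks. So \eqref{stamp-e}
composes $\psi_0$ with an automorphism of $Y$, and (ii), (iii) of
Lemma~\ref{pack-l} hold for $\psi$ too. Through $\psi$, every point of $X$
that begins with a register is a state.

\begin{defn}(checked moves)
The moves $g_1,\dots,g_7$ are transferred to $X$ by $\psi$. Let $xh(m)$ be
the root state with parent $x$ and register $(m,m)$. For $m=(a,b)$:
\begin{itemize}
\item $H_0(m)$ exchanges $x$ and $xh(m)$ whenever $x_4=a$;
\item $H_1(m)$ exchanges $x$ and $xh(m)$ whenever $x_4\ne a$;
\item $R(m)$ exchanges the root states with the same parent and with
registers $(m',m')$ and $(m',m)$, for all $m'\in M$;
\item $\tau(m)$ applies the transposition $(a\ b)$ to the coordinate $0$.
\end{itemize}
All other points are fixed.
\end{defn}

The choice of $c$ above makes $H_0(m)$ and $H_1(m)$ well defined. The
checked moves are effective, uniformly in $e$. So from $e,k,j$ we can
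compute a Boolean function that gives the $j$-th bit of $\code(d,x^k)$ in
terms of $\code(d,x)$. By Kleene's recursion theorem there is an $e$ for
which these functions are the $C_{k,j}$. We fix this $e$. Then all $T_j$
are defined, and
\[ \beta^k(d,x)=\alpha(d,x^k). \]

\begin{defn}(links)
A \emph{spine state} has a label with $k=0$, $t(i)\ne*$, $t(j)=*$. A
\emph{margin state} of page $k$ has a label with this $k<22$ and with
$t(i)=*$, $t(j)\ne*$. The link $\ell_k$ preserves the register. For
$j\ge1$ it exchanges
\[ (x,(k,0,j))\qquad\text{and}\qquad(x^k,(0,j,0)). \]
A limit spine state is determined by the two-sided sequence of pairs
$(t,\alpha)$ read along its horizontal line. A limit margin state of page
$k$ is determined by the sequence of pairs $(t,\beta)$ read along its
vertical line. By the proof of Lemma~\ref{rec-l}, the same sequences occur
in both cases. The link $\ell_k$ exchanges the two limit states with the
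same sequence. It fixes all other points.
\end{defn}

\begin{lemma}\label{access-l}
\begin{itemize}
\item[(i)] If $x$ and $y$ agree from the coordinate $n$ on, then a word in
the moves leads from $x$ to $y$. The word is computable from the equality
pattern of the first $n+1$ coordinates of $x$ and $y$, and its parameters
are pairs of these coordinates.
\item[(ii)] For all $i,j$ there is a computable word $w_{ij}$ in
$g_1,\dots,g_7$ such that $(x_i,x_j)=\rd(xh(m)w_{ij})$ for all $x$ and $m$.
Here $\rd$ is a fixed function which selects two of the first few
coordinates according to their equality pattern.
\end{itemize}
\end{lemma}

\Pf (i) We can pass from $a^ib\,z$ to $b^{i+1}z$ whenever $a\ne b$. For
$i=1$ use $\tau(a,b)$. For $i\ge2$, apply $h(a,b)$, walk along ray 22, take
the cross edge, return to the parent $a\,b^iz$, and use $\tau(a,b)$. By such
steps both $x$ and $y$ lead to $(x_n,\dots,x_n,x_{n+1},\dots)$.

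(ii) Let $(i,j)=(i_n,j_n)$. Walk to $(23,n,0)$, take the cross edge, and
walk to $(24,0,0)$. The parent now begins with $x_ix_j$. At this fixed
position the parent is an effective function of the state.\QED

\section{Axiomatizing the machine}\label{ax-sec}

We call the following closed walks in $X$ \emph{elementary loops}:
\begin{itemize}
\item[(E1)] a move applied at a point which it fixes, or applied twice;
\item[(E2)] two or three $\tau$-moves that restore the coordinate 0;
\item[(E3)] a square of two horizontal and two vertical or transverse edges;
\item[(E4)] a square of two links $\ell_k$, a vertical and a horizontal edge;
\item[(E5)] the link from $(x,(k,0,1))$ to $(x^k,(0,1,0))$, closed by the
path through the root over $x^k$, the points $x^k$ and $x$, and the root
over $x$.
\end{itemize}
A closed walk is \emph{contractible} if it can be made empty by inserting
and deleting elementary loops.

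\begin{lemma}\label{loop-l}
Every closed walk in $X$ is contractible.
\end{lemma}

\Pf A point can play two roles, as a parent and as a state. We separate
them in a graph $G$ on the disjoint union of $X$ and $Z$. It has the
$\tau$-edges in $X$ and the $H$-edges from $X$ to the roots in $Z$. Inside
$Z$ it has the $R$-edges, the $g$-edges, and the links between limit
states.

\medskip
\noindent\underline{Closed walks in $G$ without limit states.} Books and
boxes are products of two trees, so their closed walks contract by (E1) and
(E3). The $H$- and $R$-edges over a parent form a tree, and the combs of
the second kind are trees attached at one point. Collapse the rays 22, and
the trees leading to them, to their parents. By (E2) we may also collapse
each $\tau$-class, that is, delete the coordinate 0. The remaining edges
come from the cross edges of the first kind. They join $a^{i-1}b\,y$ to
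$b^iy$, for $a\ne b$ and $i\ge2$. Direct them this way. Each vertex has at
most one outgoing edge, and it leads to a longer constant initial segment.
So they form a forest.

\medskip
\noindent\underline{Closed walks in $G$ among limit states.} Suppose that a
word $w$ in the $g_i$ fixes a limit state $z$. Take a proper state $z'$ far
from the root with the same $n$-view as $z$, where $n$ is large compared
with the length of $w$. The walk from $z'$ stays in one book, box or comb,
and $z'$ and $z'w$ have the same view to a large depth. They have the same
$i$: otherwise we would contradict (t3), or they would see the end of their
horizontal line at different distances. Likewise they have the same $j$,
and they have the same $k$. In a comb they lie on the same ray, because the
label distinguishes the back from the teeth, and different teeth are
attached at different heights. So $z'w=z'$. This walk is contracted by
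commuting and cancelling steps, without increasing its length. The same
operations contract the walk from $z$.

The $g$-component of a limit margin state contains no spine state, and its
margin states form one vertical line. The links attach this line to a
horizontal line of spine states by a ladder of squares (E4). So each
excursion into such a component can be pushed onto the vertical line, and
then across the ladder. This removes the links.

\medskip
\noindent\underline{Arbitrary closed walks.} By (E4) and (E5) we remove the
links between proper states. The walk then lifts to a closed walk made of
edges of $G$ and \emph{switches}, each passing between some $z\in Z$ and
$\psi(z)\in X$. Assign to a vertex $x\in X$ the sequence $x$, and to a
vertex $z\in Z$ the sequence $\psi_0(z)$. By Lemma~\ref{pack-l}(i), edges
of $G$ preserve the $\approx$-class of the assigned sequence.

Take $n$ so large that the edges of our walk preserve the $n$-th block,
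there are at most $n$ switches, and distinct points $\psi(z)$ at the
switches differ in their first $n$ coordinates. By \eqref{stamp-e}, a
switch acts on the $n$-th block as $\sigma_{\psi(z)\res n}^{\pm1}$. The
word of these letters has a fixed point. By Lemma~\ref{stamp-l} it is empty
or not reduced. In the second case two consecutive switches occur at the
same point in opposite directions. Between them lies a closed walk in $G$.
Contract it and cancel the two switches. Induction finishes the proof.\QED

Fix $N$ so that the first $N$ coordinates of a point determine whether it
is a state, its label, whether it is in the range of $h(m)$ for a given
$m$, and the value of $\rd$.

\begin{defn}(machine structures, laws)
A \emph{machine structure} $(U,S)$ consists of a set $U$ with $|U|\ge2$, a
set $S$, involutions $\pi(m)$ of $S$ for all moves $\pi$ and markers $m$
over $U$, and functions $\xi_0,\dots,\xi_{N-1}:S\to U$. The \emph{standard}
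structure has $S=X$ and $\xi_i(x)=x_i$.

A \emph{run} is a finite sequence of moves and tests, with variables for
markers. A test says that a component of a marker is, or is not, equal to a
component of a marker or to some $\xi_i$ at the current point. A \emph{law}
says either that a given run can never be carried out, or that it ends at
its starting point whenever it can be carried out.
\end{defn}

Runs can retrace their steps, and they can name values of the $\xi_i$ by
extra variables. So laws can express any true relation between the labels
and the $\xi_i$ at points a bounded distance apart.

\begin{thm}\label{mach-t}
There is a finite set $\Sigma$ of laws, true in all standard structures,
such that every model $(U,S)$ of $\Sigma$ has a map
$\delta:S\to{}^\omega U$ with the following properties.
\begin{itemize}
\item[(i)] $\delta$ commutes with the moves and preserves the $\xi_i$.
\item[(ii)] $\delta$ maps each orbit bijectively onto an orbit.
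\item[(iii)] $(\delta(s)_i,\delta(s)_j)=\rd(sh(m)w_{ij})$ for all $i,j,m$.
\end{itemize}
Here $h(m)$ means $H_0(m)$ or $H_1(m)$, as dictated by $\xi_4$, and $\rd$
is computed from the $\xi_i$.
\end{thm}

\Pf Let $\Sigma$ consist of all laws true in all standard structures, up to
a length that covers the finitely many laws used below.

\medskip
\noindent\underline{Step 1: books.} Let $s\in S$ and $d=(m^0,m^1)$. The
point $sh(m^0)R(m^1)$ has register $d$ and the label of a root. We use the
following laws. A page state on an axis has a right and an upper neighbour.
A state with both neighbours lies at the corner of a square. Transverse
edges between pages commute with horizontal ones and preserve the bit
$\alpha$. The labels of adjacent states fit together as they do in $X$, and
no forbidden pattern occurs. By induction these laws give a full book over
$s$. Its page $k$ shows the $k$-picture of a pair $(\alpha,\beta^k)$ on
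which $Q_k$ does not halt, and $\alpha$ is the same for all pages. Put
$\code_S(d,s)=(\alpha_{T_j})_j$.

The laws for (E5) and (E4) join the margin of page $k$ to the spine of the
book over $s^k$. Links preserve the displayed bit. Since $Q_k$ does not
halt,
\begin{equation}\label{check-e}
\code_S(d,s^k)=\bigl(C_{k,j}(\code_S(d,s))\bigr)_j .
\end{equation}
Finitely many laws say that the bits of $\code_S(d,s)$ concerning $d$ and
the first $N$ coordinates describe the true equalities among $d$ and the
$\xi_i(s)$. Again since $Q_k$ does not halt, $\code_S(d,s)=\code(d,x)$ for
some sequence $x$ over a superset of $U$.

\medskip
\noindent\underline{Step 2: the map $\delta$.} Let $x$ be as above, and let
$m$ be either half of $d$. Iterating \eqref{check-e} along the word
$h(m)w_{ij}$, we see that
\begin{equation}\label{read-e}
(d,\rd(sh(m)w_{ij}))\ \text{ has the same equality pattern as }\ (d,x_i,x_j).
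\end{equation}
Call the two components of $\rd(sh(m)w_{ij})$ \emph{readings} of $i$ and
$j$ with the marker $m$. They belong to $U$. Suppose that $i$ has a reading
$u$ with $m$ and a reading $u'\ne u$ with $m'$. Put $m''=(u,u')$. By
\eqref{read-e} for the register $(m,m'')$, every reading of $i$ with $m''$
is $u$. By \eqref{read-e} for $(m',m'')$, it is $u'$. This is a
contradiction. So $i$ has a unique reading, and we call it $\delta(s)_i$.
This gives (iii).

By \eqref{read-e}, $\code_S(d,s)=\code(d,\delta(s))$ for every $d$. Taking
$d$ to contain $\xi_i(s)$ shows that $\delta$ preserves $\xi_i$. Let $\pi$
be checked. By \eqref{check-e}, the sequences $\delta(s\pi(m))$ and
$\delta(s)\pi(m)$ have the same code with respect to every register
$(m,m')$. As $m'$ can name any value, they are equal.

\medskip
\noindent\underline{Step 3: links.} By the laws, $\ell_k$ exchanges margin
states of page $k$ with spine states and fixes all other points. So it is
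enough to show $\delta(s\ell_k)=\delta(s)\ell_k$ when $s$ is a margin
state. If $\delta(s)$ is proper, then (E4) and (E5) express the link, both
at $s$ and at $\delta(s)$, by the same word in checked moves. Then Step 2
applies.

If $\delta(s)$ is a limit state, then $s$ lies on a two-sided vertical line
with the same labels as that of $\delta(s)$. By the laws for links,
$s\ell_k$ has the same register and lies on a two-sided horizontal line
with the corresponding labels. By Step 2, so does $\delta(s\ell_k)$. Hence
this is a limit spine state with the same sequence as $\delta(s)\ell_k$,
and the two are equal. This proves (i).

\medskip
\noindent\underline{Step 4: orbits.} By (i), orbits are mapped onto orbits.
The elementary loops have bounded length, and they can be recognized from
the parameters and the first $N$ coordinates of their points. So each is an
instance of a law in $\Sigma$, and lifts to a closed walk in $S$. By
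Lemma~\ref{loop-l}, every closed walk lifts to a closed walk. This proves
(ii).\QED

\section{Eliminating the parameters}\label{alg-sec}

We now use five copies of the machine. Identify $X^5$ with ${}^\omega U$,
placing the coordinate $i$ of the factor $l<5$ at $5i+l$. Let $\Sigma^5$
consist of $\Sigma$ for each factor, and of the laws saying that moves of
different factors commute and preserve each other's $\xi_i$.
Theorem~\ref{mach-t} holds for $\Sigma^5$ as well. Indeed, by (iii) the map
$\delta$ of one factor is unchanged by the moves of the others, and every
word can be sorted by factors.

Each factor can serve as a stack of markers. The map $(x,m)\mapsto xh(m)$
is injective, and $m$ occupies the first two coordinates of the result.

\begin{defn}(the algebras $\Fu(U)$)
The \emph{basic relations} on ${}^\omega U$ are the following, for distinct
$l,l'<5$ and all moves $\pi$.
\begin{itemize}
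\item $\push^l$ applies $h(m)$ to factor $l$, for an arbitrary $m\in M$.
Its converse is $\pop^l$.
\item $\tr^{l,l'}$ pops a marker from $l$ and pushes the same marker on $l'$.
\item $\pi^{l,l'}$ applies $\pi(m)$ to factor $l$, provided that factor
$l'$ begins with a marker $m$.
\end{itemize}
If $|U|=1$, they are all empty. The non-Boolean operations of $\Fu(U)$ are
the constants $\mathsf D_{ij}$ for $i,j<5N$ and, for each basic relation
$B$, the operation
$\langle B\rangle Y=\{x:(\exists y\in Y)\,x\,B\,y\}$.
\end{defn}

These operations are permutation invariant. A \emph{program} is built by
composition and union from basic relations and tests by variable-free
terms. For each program $B$, the operation $\langle B\rangle$ is given by a
term.

Suppose that a run involves at most two factors, and that the values of its
variables have been pushed on the other three. Then a program can execute
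the run: before each step it brings the required markers to the tops of
stacks by transfers, and afterwards it puts them back.

\bigskip
\noindent{\bf Proof of Thm.\ref{main-t}(i).} Pushing arbitrary markers,
executing a run, and popping the markers quantifies the variables of the
run existentially. By Lemma~\ref{access-l}(ii), a finite union of runs can
test whether a given coordinate equals a component of a marker. Hence
\[ \mathsf D_{ij}=-\{x:(\exists m\in M)\ (x_i,x_j)=m\} \]
is term definable. For $\mathsf C_i$, choose markers naming the new value
and the relevant coordinates of the factor containing $i$. Test these
names, and apply the word of Lemma~\ref{access-l}(i) for their equality
pattern. This is a finite union of runs, so it gives a program $B$. The
term $p\lor\langle B\rangle p$ defines $\mathsf C_i$, also when
$|U|=1$.\QED

For a finite set $V$ of \emph{tokens}, an \emph{arrangement} distributes
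them among five ordered stacks. Let $\Gamma(V)$ be the graph of
arrangements, in which an edge transfers one top token. It is connected,
and it remains so if only three of the stacks are allowed. The next lemma
is close to the finite presentability of the Houghton groups \cite{Brown}.

\begin{lemma}\label{arr-l}
There is a bound $K$, independent of $V$, such that $\Gamma(V)$ becomes
simply connected when its cycles of length at most $K$ are filled.
\end{lemma}

\Pf Choose $K$ to work for $|V|\le4$, and use induction. Let $|V|\ge5$, and
let $\Gamma_{v,l}$ consist of the arrangements with $v$ at the bottom of
stack $l$. These subgraphs cover all edges. Each is isomorphic to
$\Gamma(V\setminus\{v\})$. Distinct ones have a common point iff their
tokens are distinct and their stacks are distinct, and then their
intersection is connected.

So the nerve of this cover is a flag complex in which any four vertices
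have a common neighbour. There every path of length three is homotopic to
one of length two, so the nerve is simply connected. Now apply the nerve
theorem \cite[Thm.10.6]{Bj}: a union of simply connected subcomplexes is
simply connected if their nonempty pairwise intersections are connected and
the nerve is simply connected.\QED

Let $\Eq$ consist of the axioms of Boolean algebras with normal additive
operators, and of all equations in one variable true in all $\Fu(U)$, up to
a length that covers the finitely many equations used below. Put
$\nu=\langle\push^0\rangle1$. Its value is the unit if $|U|\ge2$, and it is
zero if $|U|=1$.

Each basic relation, and each of our constants, is defined by a finite
union of runs with one existentially quantified variable. The same
definitions make $\mathcal P(S)$ an algebra of our type, for every model
$(U,S)$ of $\Sigma^5$.

\begin{lemma}\label{henkin-l}
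Let $\Aa\models\Eq$ and $c\in A$ with $c\cdot\nu\ne0$. There are a model
$(U,S)$ of $\Sigma^5$ and a homomorphism $\eta:\Aa\to\mathcal P(S)$ with
$\eta(c)\ne\emptyset$.
\end{lemma}

\Pf The conclusion asks for a model of a first-order theory with one
predicate for each element of $\Aa$. By compactness we may assume that
$\Aa$ is countable.

Let $F$ be the set of ultrafilters containing $\nu$, with the usual
relations: $p\,B\,q$ iff $\langle B\rangle y\in p$ for all $y\in q$. By
$\Eq$, these relations do not lead out of $F$. If
$\langle B\rangle y\le\langle B'\rangle y$ holds in $\Aa$ for programs
$B,B'$, then $B\subseteq B'$ in $F$ \cite{JT}. Thus every inclusion between
short programs that holds in all the spaces ${}^\omega U$ holds in $F$. We
call these inclusions \emph{short facts}. For example, the pops are
commuting partial functions, $\tr^{l,l'}$ is a partial bijection with the
same domain as $\pop^l$, and $\tr^{l,l'};\pop^{l'}=\pop^l$.

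\medskip
\noindent\underline{Points with tokens.} Say that $p\in F$ \emph{supports}
an arrangement if each stack can be popped at $p$ as many times as it has
tokens. By the facts just listed, a transfer takes a point supporting an
arrangement to one supporting the next arrangement. Cycles of length at
most $K$ act trivially, by short facts. By Lemma~\ref{arr-l}, all closed
walks act trivially. So the transfers identify the sets of points
supporting the various arrangements of $V$. Call the resulting set $F_V$.
Thus $F_\emptyset=F$. We define the following on $F_V$.
\begin{itemize}
\item The restriction to $F_{V\setminus\{v\}}$: put $v$ on top of a stack
and pop it.
\item The move $\pi(v)$ of factor $l$, and the tests comparing $v$ with the
$\xi_i$ of factor $l$: take an arrangement with stack $l$ empty and $v$ on
top of some stack $l'$, and use $\pi^{l,l'}$ or a constant.
\item The tests comparing two tokens: put both on top, and use a constant.
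\end{itemize}
In each case, any two admissible arrangements are joined by a path of
admissible ones. (Before transferring another token, move the distinguished
tokens off the two stacks concerned.) Each transfer on such a path commutes
with the operation, by a short fact. So the definitions do not depend on
the arrangement. Taking $v$ alone on its stack shows that a move preserves
support, since it commutes with the pops of the other occupied stacks.

By further short facts, restrictions commute with each other, and with the
moves and tests that use the remaining tokens. Moves do not change the
comparisons between tokens. Tokens with equal components give the same
moves and tests. Also, each law of $\Sigma^5$ holds in $F_V$ when tokens
are put for its variables. To see this, empty the stacks of the one or two
factors concerned, and put the tokens of the law above all others. Then the
law is a short fact. In the same way, the moves are involutions.

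We also have amalgamation. Let $V_0\subseteq V$ and $u\notin V$. If
$z\in F_V$ and $y\in F_{V_0\cup\{u\}}$ have the same restriction to $V_0$,
then they have a common extension in $F_{V\cup\{u\}}$. If $V\setminus V_0$
has one token, put it on stack 0, put $u$ on stack 1, and use the short
fact $\pop^0;\push^1=\push^1;\pop^0$. The general case follows by
induction.

\medskip
\noindent\underline{Adding witnesses.} We choose
$z_n\in F_{\{v_0,\dots,v_{n-1}\}}$, each extending the one before, with
$c\in z_0$. For a word $w$ in moves with token parameters, let $p_w\in F$
be the restriction of $z_nw$ to $\emptyset$, for $n$ large. We meet the
following countably many demands.
\begin{itemize}
\item[(a)] Any two components of tokens that test as different are equal to
the two components of some token.
\item[(b)] For each $w$, each $\xi_i$ of each factor at $z_nw$ is
eventually equal to a component of some token.
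\item[(c)] If $B$ is basic and $\langle B\rangle y\in p_w$, then for some
token one of the runs defining $B$ can be carried out from $z_nw$, and it
leads to a word $w'$ with $y\in p_{w'}$.
\end{itemize}
Short facts provide the required new token over at most two old tokens in
(a), and over $p_w$ in (b) and (c). For (c), take $q\ni y$ with
$p_w\,B\,q$, and use that $B$ equals the program which pushes a marker on
an unused stack, executes a run defining $B$, and pops the marker.
Amalgamate this extension with $z_nw$ (with $z_n$ in case (a)), and apply
the inverse of $w$. The result is $z_{n+1}$.

\medskip
\noindent\underline{The model.} Let $U$ be the set of components of tokens,
modulo the equality tests. By (a), the tokens name exactly the markers over
$U$. Let $S$ be the set of words, where $w$ and $w'$ are identified if
$z_nw=z_nw'$ for all large $n$. By (b), the $\xi_i$ are defined on $S$. So
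$(U,S)$ is a model of $\Sigma^5$. Put $\eta(y)=\{w:y\in p_w\}$. This map
preserves the Boolean operations and the constants, and
$\eta(c)\ne\emptyset$. By (c),
$\eta(\langle B\rangle y)\subseteq\langle B\rangle\eta(y)$. Conversely, if
a run defining $B$ leads from $w$ to $w'$ with the token $v$, then
restricting to $\{v\}$ shows $p_w\,B\,p_{w'}$. This gives the other
inclusion.\QED

\noindent{\bf Proof of Thm.\ref{main-t}(ii).} Subalgebras of products of
the $\Fu(U)$ satisfy $\Eq$. Let $\Aa\models\Eq$ and $0\ne c\in A$. It is
enough to find a homomorphism into some $\Fu(U)$ that does not send $c$ to
$\emptyset$.

If $c\cdot\nu=0$, take an ultrafilter containing $c$. By $\Eq$ it contains
all the constants $\mathsf D_{ij}$ and no element $\langle B\rangle y$ with
$B$ basic. So it defines the required homomorphism, with $|U|=1$.

Otherwise take $(U,S)$ and $\eta$ from Lemma~\ref{henkin-l}. Passing to an
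elementary extension, we may assume that $(U,S)$, with the predicates
$\eta(y)$, is $\omega_1$-saturated. Let $\delta:S\to{}^\omega U$ be given
by Theorem~\ref{mach-t}. We claim that $\delta$ is onto. Let
$x\in{}^\omega U$. By Theorem~\ref{mach-t}(iii), the conditions
$\delta(s)_i=x_i$ form a first-order type with countably many parameters.
It is finitely satisfiable, because the range of $\delta$ contains an
orbit, and orbits are closed under finite changes by
Lemma~\ref{access-l}(i). So the type is realized.

Choose one orbit of $S$ over each orbit of ${}^\omega U$, including one
that meets $\eta(c)$. Let $S'$ be their union. Then $\delta$ is an
isomorphism from $S'$ onto the standard structure. Hence
$y\mapsto\delta(\eta(y)\cap S')$ is a homomorphism into $\Fu(U)$, and it
sends $c$ to a nonempty set.\qquad{\bf QED(Thm.\ref{main-t})}

\section{Formalizing first-order logic and set theory}\label{fol-sec}

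\noindent{\bf Proof of Thm.\ref{comp-t}.} Soundness is clear. Suppose
$\Gamma\not\vdash\varphi$. The relation
$\Gamma\vdash\chi\leftrightarrow\chi'$ is a congruence of the formula
algebra, and the quotient satisfies $\Eq$. In it the members of $\Gamma$
equal 1, and $\varphi$ does not. By Theorem~\ref{main-t}(ii), some
homomorphism into an algebra $\Fu(U)$ keeps $\varphi$ different from 1.
This is a model of $\Gamma$ in which $\varphi$ is not true.\QED

\noindent{\bf Proof of Thm.\ref{fol-t}.} In a first-order structure with
universe $U$, give $p_R$ the value $\{x:R(x_0,\dots,x_{r-1})\}$. Then (i)
follows from Theorem~\ref{main-t}(i). This model satisfies $\Delta$, so
soundness gives the ``if'' part of (ii).

Suppose $\Tr(T)\cup\Delta\not\vdash\Tr(\varphi)$. By
Theorem~\ref{comp-t} there are a model of $\Tr(T)\cup\Delta$ and a sequence
$x$ outside the value of $\Tr(\varphi)$. Let $Y$ be the set of sequences
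that differ from $x$ in finitely many coordinates. By $\Delta$, the value
of $p_R$ depends on $Y$ only on the first $r$ coordinates, so it defines an
$r$-ary relation on $U$. In the resulting first-order structure, each
formula agrees with its translation on $Y$, by induction. Thus the
structure satisfies $T$ and refutes $\varphi$.\QED

\end{document}
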